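\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newcommand{\D}{\ensuremath{\mathcal{D}}}
\newcommand{\Peel}{\ensuremath{\textsc{Peel}}}
\newcommand{\COUNT}{\ensuremath{\mathtt{count}}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\Ot}{\tilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}
\title{Fast Identifiability Testing for Causal Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A causal diagram is a directed acyclic graph whose vertices are random variables, some of them hidden. Given a diagram and two sets $X$ and $Y$ of observed variables, the identification problem asks whether the distribution of the observed variables determines the effect on $Y$ of an intervention on $X$. The standard algorithm for this problem takes cubic time on sparse inputs and quartic time on dense ones.

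We give a $\Ot(cM)$ algorithm, where $M$ is the size of the diagram and $c \le M$ is the number of confounded components into which the query factors. The resulting worst-case bound of $\Ot(M^2)$ is essentially the right one. Even for one treatment and one outcome, saving a polynomial factor would give an exponential speedup for the satisfiability of general Boolean circuits, and saving all polylogarithmic factors would prove $\mathrm{NEXP} \not\subseteq \mathrm{P/poly}$. For dense graphs on $n$ vertices, we give an algorithm with expected running time $O(n^{2.77})$.
\end{abstract}

\section{Introduction}

Predicting the result of an intervention from passive observations is a central task of causal inference. The obstacle is confounding: a variable that was never measured may influence both the treatment and the outcome. In Pearl's framework \cite{Pearl95}, one's assumptions are recorded in a directed acyclic graph $\D$, the \emph{causal diagram}, which has a vertex for each variable, observed or hidden. For disjoint sets $X$ and $Y$ of observed variables, $P(Y \mid \mathrm{do}(X))$ denotes the distribution of $Y$ when the variables in $X$ are set from outside. This effect is \emph{identifiable} if any two causal models on $\D$ that induce the same positive distribution on the observed variables also agree on $P(Y \mid \mathrm{do}(X))$. The \emph{identification problem} is to decide, given $\D$, $X$ and $Y$, whether this is so.

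The problem has been known to be solvable in polynomial time for twenty years. The degree of the polynomial has, to our knowledge, remained undetermined. Here we show that, in terms of the total number $M$ of vertices and edges of $\D$, the degree is two, unless circuit satisfiability has an algorithm exponentially faster than exhaustive search.

\paragraph{Previous work.}
Tian and Pearl \cite{TP02} introduced the decomposition on which the general identification algorithms rest. Shpitser and Pearl \cite{SP06} and Huang and Valtorta \cite{HV06} proved that it leads to a complete procedure, now called the ID algorithm. We use the formulation of Richardson et al.\ \cite{RERS23}.

The ID algorithm operates on the \emph{latent projection} of $\D$, a graph on the $n$ observed variables with directed and bidirected edges. It splits the query into $c \le n$ subproblems. Within each one it alternately discards the vertices that are not ancestors of a certain set and those that have no bidirected path to that set. There can be on the order of $n$ alternations. Thus, if the projection has size $m$, a subproblem takes $O(nm)$ time (see, e.g., \cite{AEK22}), and the query takes $O(cnm)$ time. This is $O(n^3)$ for sparse projections and $O(n^4)$ for dense ones, and we know of no better bound in the literature. The projection itself can be quadratically larger than $\D$, and computing it is as hard as Boolean matrix multiplication \cite{WWH25}.

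Faster algorithms are known for particular identification strategies. One can find a covariate adjustment set \cite{ZLT19}, or a front-door adjustment set \cite{WZL24}, in linear time. These strategies do not cover all identifiable effects, and it is natural to ask whether a complete algorithm can be equally fast.

\paragraph{Our contributions.}
We prove three results.
\begin{enumerate}[(1)]
\itemsep1pt
\item Each subproblem can be solved in $O(M \log^2 M)$ time, directly on $\D$. Hence the identification problem can be solved in $O(cM\log^2 M)$ time (Theorem~\ref{thm:sparse}).
\item Given the latent projection, the problem can be solved in $O(n^{2.77})$ expected time, regardless of the number of edges (Theorem~\ref{thm:dense}).
\item Identification can simulate the evaluation of a monotone circuit on many inputs at once. As a consequence, the worst-case bound in (1) cannot be improved by more than polylogarithmic factors without proving new circuit lower bounds, and the problem in (2) is at least as hard as triangle detection (Theorem~\ref{thm:lower}).
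\end{enumerate}
Both algorithms return either the data that specify the usual formula for the effect or a certificate that no formula exists.

The idea behind (1) comes from phylogenetics. Deng and Fern\'andez-Baca \cite{DFB18} test the compatibility of rooted trees with a procedure that repeatedly removes nodes and recomputes the components of an intersection graph. They never build that graph. Instead, they maintain a graph of linear size that has the same components and that changes only by deletions, using a dynamic connectivity structure, as Henzinger et al.\ \cite{HKW99} had done for rooted triples. The bidirected part of a latent projection is also an intersection graph: two variables are adjacent when they have a hidden cause in common. We show that the hidden part of $\D$, suitably pruned, can stand in for it (Lemma~\ref{lm:GH}).

For (2), the stand-in is a sparse random subgraph. Its definition and the bound on its size adapt the sampling arguments of Karger et al.\ \cite{KKT95} and Thorup \cite{Thorup99}. The new difficulty is that a subproblem cannot afford even to read the graph. We overcome it by letting all the subproblems share matrix products. The reduction from satisfiability in (3) uses the split-and-list method \cite{Williams05}; the use of such reductions to rule out logarithmic savings is due to Abboud et al.\ \cite{AHVW16}.

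\paragraph{Contents.}
Section~\ref{sec:prelims} defines our terms and states the known criterion for identifiability. Section~\ref{sec:test} recasts the criterion as a process that removes one vertex at a time. Sections~\ref{sec:impl} and~\ref{sec:dense} implement this process for sparse and dense inputs, respectively. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:disc} lists some remaining questions.

\section{Preliminaries}\label{sec:prelims}

The notation $\Ot(\cdot)$ hides polylogarithmic factors. Logarithms are to base two.

\paragraph{Diagrams and projections.}
Throughout, $\D$ is a directed acyclic graph whose vertices are partitioned into a set $V$ of $n$ \emph{observed} vertices and a set $U$ of \emph{hidden} vertices. Its \emph{size} $M$ is its number of vertices plus its number of edges. A directed path with at least one edge is \emph{hidden} if all its interior vertices are hidden. For $z \in V \cup U$, let $L(z)$ be the set of observed vertices at which some hidden path from $z$ ends.

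The \emph{latent projection} of $\D$ is the graph $G$ on $V$ that has a directed edge $a \to b$ whenever $b \in L(a)$, and a bidirected edge $a \bi b$ whenever $a \ne b$ and $a,b \in L(u)$ for some $u \in U$. The directed edges of $G$ form an acyclic graph, and we fix a topological order of it. Conversely, any mixed graph whose directed part is acyclic is the projection of a diagram of proportional size: replace each bidirected edge by a hidden common parent of its ends.

For $W \subseteq V$, let $G[W]$ be the subgraph induced by $W$. The words child, ancestor and descendant refer to directed edges only; a vertex is its own ancestor and descendant. The \emph{districts} (or confounded components) of a mixed graph are the connected components formed by its bidirected edges. We call $W$ \emph{connected} if $G[W]$ has exactly one district.

\paragraph{The criterion.}
A vertex $v \in W$ is \emph{fixable in $W$} if no descendant of $v$ in $G[W]$, other than $v$, lies in the same district of $G[W]$ as $v$. A \emph{fixing sequence} for a set $C \subseteq V$ is an ordering $v_1, \dots, v_r$ of $V \setminus C$ in which each $v_i$ is fixable in $V \setminus \{v_1, \dots, v_{i-1}\}$.

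Given $X$ and $Y$, let $D$ be the set of ancestors of $Y$ in $G[V \setminus X]$. We call the districts of $G[D]$ the \emph{targets} of the query, and write $c$ for their number.

\begin{theorem}[\cite{HV06,SP06,TP02}, as formulated in \cite{RERS23}]\label{thm:criterion}
The effect $P(Y \mid \mathrm{do}(X))$ is identifiable in $\D$ if and only if every target has a fixing sequence.
\end{theorem}

When the sequences exist, they specify a formula for the effect, with one division by a conditional distribution for each term of each sequence \cite{RERS23}. We need nothing else from the theory of causal models.

\paragraph{Dynamic connectivity.}
The data structure of Holm, de Lichtenberg and Thorup \cite{HDT01}, abbreviated \emph{HDT}, maintains a spanning forest of an initially edgeless undirected graph on $N$ vertices. It is deterministic and handles an edge insertion or deletion in $O(\log^2 N)$ amortized time. In $O(\log N)$ time it identifies the component of a given vertex and reports its size. A component can be listed in $O(\log N)$ time per vertex.

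\section{Testing Identifiability}\label{sec:test}

By Theorem~\ref{thm:criterion}, we may treat the targets separately. Let $C \subseteq V$ be a nonempty connected set. Adapting a term of Shpitser and Pearl \cite{SP06}, we call $W$ a \emph{hedge} for $C$ if $W$ is connected, $W \supsetneq C$, and every vertex of $W \setminus C$ has a child in $W$. Since $G$ has no directed cycles, every vertex of a hedge $W$ is an ancestor of $C$ in $G[W]$.

Suppose $C \subseteq W \subseteq V$. A vertex $v \in W \setminus C$ is \emph{removable from $W$} if
\begin{enumerate}[(R1)]
\itemsep1pt
\item $v$ has no child in $W$, or
\item $v$ lies outside the district of $G[W]$ that contains $C$.
\end{enumerate}

\begin{observation}\label{obs:mono}
If $v$ is removable from $W$ and $C \cup \{v\} \subseteq W' \subseteq W$, then $v$ is removable from $W'$.
\end{observation}

\Peel\ (Algorithm~\ref{alg:peel}) is the usual procedure for a target, slowed down so that it discards a single vertex in each step. We claim no novelty for it, but prove its correctness in the form that we need.

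\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A nonempty connected set $C \subseteq V$.}
\KwOut{A fixing sequence for $C$, if there is one; a hedge for $C$ otherwise.}
$W = V$\;
\While{some vertex is removable from $W$}{
Let $v$ be the removable vertex that comes last in the topological order\label{line:pick}\;
$W = W \setminus \{v\}$\label{line:remove}\;
}
\If{$W = C$}{\Return the removed vertices, in order of removal\;}
\Return the hedge $W$\;
\caption{$\Peel(C)$}\label{alg:peel}
\end{algorithm}

\begin{lemma}\label{lm:hedge}
If $C$ has a hedge, then $C$ has no fixing sequence.
\end{lemma}

\begin{proof}
Let $W^*$ be a hedge. In any ordering of $V \setminus C$, consider the first vertex $v$ that belongs to $W^*$. When its turn comes, all of $W^*$ is still present. Thus $v$ has a child in its own district, and is not fixable.
\end{proof}

\begin{lemma}\label{lm:fixable}
The vertex $v$ chosen in Line~\ref{line:pick} is fixable in $W$.
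\end{lemma}

\begin{proof}
This is clear if $v$ satisfies (R1). Suppose $v$ satisfies (R2), and let $w \neq v$ be a descendant of $v$ in the same district of $G[W]$. Then $w \notin C$, and $w$ also satisfies (R2). But $w$ follows $v$ in the topological order, contrary to the choice of $v$.
\end{proof}

\begin{theorem}\label{thm:peel}
$\Peel(C)$ returns a fixing sequence for $C$ if one exists, and a hedge for $C$ otherwise. In particular, the effect of $X$ on $Y$ is identifiable if and only if no target has a hedge.
\end{theorem}

\begin{proof}
If the loop ends with $W = C$, the output is a fixing sequence, by Lemma~\ref{lm:fixable}. Otherwise $W \supsetneq C$. Since no vertex satisfies (R2), $W$ is connected. Since no vertex satisfies (R1), $W$ is a hedge. By Lemma~\ref{lm:hedge}, no fixing sequence exists in this case. The last statement follows from Theorem~\ref{thm:criterion}.
\end{proof}

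\section{Implementation}\label{sec:impl}

We now show how to run $\Peel(C)$ in $O(M \log^2 M)$ time. We cannot construct $G$, because a single hidden vertex with $n$ observed children already gives rise to $\binom{n}{2}$ bidirected edges. Following the approach of \cite{DFB18}, we work with an auxiliary graph.

Given $W \subseteq V$, call a vertex of $\D$ \emph{active} if it belongs to $W$, or if it is a hidden vertex $u$ with $L(u) \cap W \ne \emptyset$. Let $H(W)$ be the undirected graph on the active vertices that has an edge $\{u,z\}$ for each edge $u \to z$ of $\D$ such that $u$ is hidden and both $u$ and $z$ are active. Note that $H(W)$ has size at most $M$, and that $H(W')$ is a subgraph of $H(W)$ whenever $W' \subseteq W$.

\begin{lemma}\label{lm:GH}
The following hold for every $W \subseteq V$.
\begin{enumerate}[(i)]
\itemsep1pt
\item A hidden vertex is active if and only if it has an active child in $\D$. A vertex of $W$ has a child in $G[W]$ if and only if it has an active child in $\D$.
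\item Two vertices of $W$ lie in the same district of $G[W]$ if and only if they lie in the same component of $H(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any vertex $z$, the set $L(z)$ consists of the observed children of $z$ in $\D$ together with the sets $L(u)$ for the hidden children $u$ of $z$. Thus $L(z)$ meets $W$ exactly when $z$ has an active child. Both statements follow.

(ii) Suppose $a \bi b$ is an edge of $G[W]$. There are hidden paths to $a$ and to $b$ from some $u \in U$. All vertices on these paths are active, and all their edges have hidden tails. Hence $a$ and $b$ are joined by a path in $H(W)$. It follows that each district lies within one component.

For the converse, we assign a district $\delta(z)$ of $G[W]$ to each active vertex $z$. If $z \in W$, let $\delta(z)$ be the district of $z$. If $z$ is hidden, then $L(z) \cap W$ is nonempty and its members are pairwise joined by bidirected edges; let $\delta(z)$ be the district that contains them. Consider an edge of $H(W)$, arising from $u \to z$. If $z$ is observed, then $z \in L(u) \cap W$. If $z$ is hidden, then $L(z) \subseteq L(u)$. In both cases $\delta(u) = \delta(z)$. So $\delta$ is constant on each component of $H(W)$.
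\end{proof}

Choose any vertex $r \in C$. During $\Peel(C)$ we maintain three things:
\begin{enumerate}[(H1)]
\itemsep1pt
\item for each active vertex $z$, the number $\COUNT(z)$ of its active children in $\D$;
\item an HDT representation of $H(W)$, with a mark on each vertex outside the component of $r$; and
\item a heap holding the removable vertices, keyed by the topological order.
\end{enumerate}
Vertices that cease to be active stay in the HDT structure as isolated vertices. By Lemma~\ref{lm:GH}, a vertex $v \in W \setminus C$ satisfies (R1) exactly when $\COUNT(v) = 0$, and (R2) exactly when it is marked. By Observation~\ref{obs:mono}, a vertex that enters the heap can stay there until it is chosen in Line~\ref{line:pick}. We never insert a vertex twice.

To initialize, we process $\D$ in reverse topological order to find the active vertices for $W = V$ and their counts. We then insert the edges of $H(V)$ into the HDT structure, search from $r$ to set the marks, and fill the heap. This takes $O(M \log^2 M)$ time.

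Line~\ref{line:remove} is carried out by \emph{deactivating} $v$. To deactivate a vertex $z$, we do the following for each active parent $p$ of $z$ in $\D$. We decrement $\COUNT(p)$ and, if $p$ is hidden, delete the edge $\{p,z\}$. If $\COUNT(p)$ has become zero, then we deactivate $p$ if it is hidden, and insert it into the heap if it belongs to $W \setminus C$. By Lemma~\ref{lm:GH}(i) and the acyclicity of $\D$, this deactivates exactly the vertices that cease to be active. When it ends, the remaining edges are those of $H(W)$ for the new set $W$.

It remains to update the marks. After deleting an edge between two unmarked vertices, we test whether its ends are still in the same component. If not, one of their two components does not contain $r$. We list that component, mark its vertices, and insert into the heap those that belong to $W$. None of them is in $C$, since $C$ is connected and therefore lies in one component of $H(C)$, a subgraph of the current graph.

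Each vertex of $\D$ is deactivated at most once, so each edge of $\D$ causes at most one decrement and one deletion. Each vertex is marked at most once and enters the heap at most once. The total is $O(M)$ operations, at an amortized cost of $O(\log^2 M)$ each.

Finally, the targets can be found in $O(M)$ time. The set $D$ consists of the observed vertices reached by a backward search from $Y$ in $\D$ that avoids $X$. By Lemma~\ref{lm:GH}(ii), the targets are the intersections of $D$ with the components of $H(D)$. We have proved the following.

\begin{theorem}\label{thm:sparse}
$\Peel(C)$ can be implemented to run in $O(M \log^2 M)$ time. Hence the identification problem can be solved deterministically in $O(cM \log^2 M)$ time, where $c \le n$ is the number of targets.
\end{theorem}

\section{Dense Graphs}\label{sec:dense}

When there are $\Theta(n^2)$ edges and $\Theta(n)$ targets, the bound of Theorem~\ref{thm:sparse} is cubic in $n$. In this section we assume that the input is the projection $G$, and we execute the runs of \Peel\ for all targets together in subcubic time. Let $\omega \in (2,3)$ be any constant such that two $N \times N$ integer matrices can be multiplied with $O(N^\omega)$ arithmetic operations. One may take $\omega = 2.372$ \cite{DWZ23}.

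\paragraph{A sparse certificate.}
Let $\ell = \lceil 2 \log n \rceil$, and let $E_0$ be the set of all edges of $G$, of both kinds. For $0 \le i < \ell$, form $E_{i+1}$ by keeping each edge of $E_i$ independently with probability $1/2$. Let $E_{\ell+1} = \emptyset$, and write $G_i$ for the mixed graph $(V,E_i)$. The same samples serve for all targets.

For $W \subseteq V$ and $0 \le i \le \ell$, let $F_i(W)$ consist of the following edges of $G_i[W]$:
\begin{enumerate}[(F1)]
\itemsep1pt
\item the directed edges whose tail has no child in $G_{i+1}[W]$, and
\item the bidirected edges whose ends lie in different districts of $G_{i+1}[W]$.
\end{enumerate}
For $0 \le i \le \ell+1$, let $K_i(W)$ be the mixed graph on $W$ with edge set $\bigcup_{j = i}^{\ell} F_j(W)$.

\begin{observation}\label{obs:F}
If $W' \subseteq W$, then every edge of $F_i(W)$ with both ends in $W'$ belongs to $F_i(W')$.
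\end{observation}

\begin{lemma}\label{lm:cert}
The graphs $K_i(W)$ and $G_i[W]$ have the same districts and the same childless vertices.
\end{lemma}

\begin{proof}
We use downward induction on $i$. For $i = \ell+1$, neither graph has edges. Let $i \le \ell$. Since $K_i(W)$ is a subgraph of $G_i[W]$, we need only consider an edge $e$ of $G_i[W]$ outside $F_i(W)$. If $e$ is directed, its tail has a child in $G_{i+1}[W]$. If $e$ is bidirected, its ends lie in one district of $G_{i+1}[W]$. By induction the same is true in $K_{i+1}(W)$, which is a subgraph of $K_i(W)$.
\end{proof}

Thus the removable vertices can be read off from $K_0(W)$. The next lemma says that few edges ever enter the certificate. Fix a target $C$, and let $V = W_0 \supset W_1 \supset \cdots$ be the successive values of $W$ in $\Peel(C)$. Because of the rule in Line~\ref{line:pick}, this sequence does not depend on the samples.

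\begin{lemma}\label{lm:size}
For each $i \in \{0, \dots, \ell\}$, the expected size of $\bigcup_t F_i(W_t)$ is at most $4n$.
\end{lemma}

\begin{proof}
Since $G$ has at most $n^2$ edges, the expected size of $E_\ell$ is at most $1$. So assume $i < \ell$, and condition on $E_i$. Define the \emph{lifetime} of an edge to be the largest $t$ such that $W_t$ contains both its ends. Examine the edges of $E_i$ in order of non-increasing lifetime, with ties broken by a fixed rule, and decide for each in turn whether it is kept in $E_{i+1}$.

Call a directed edge \emph{open} if no earlier kept directed edge has the same tail. Call a bidirected edge \emph{open} if its ends are not joined by a path of earlier kept bidirected edges. Suppose $e \in F_i(W_t)$. Then $e$, and hence every earlier edge, has lifetime at least $t$. Thus all earlier kept edges lie in $G_{i+1}[W_t]$, and so $e$ is open.

Whether an edge is open is determined before we decide whether to keep it. Therefore the expected number of open edges is twice the expected number of open edges that are kept. Among the latter, the directed edges have distinct tails and the bidirected edges form a forest. So there are at most $2n$ of them.
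\end{proof}

\paragraph{Maintaining the certificate.}
Each run of \Peel\ stores $K_i(W)$ for every $i$. The bidirected edges are kept in an HDT structure, and the directed edges in adjacency lists with out-degree counters. The initial graphs $K_i(V)$ are common to all runs and can be computed in $\Ot(n^2)$ time.

Suppose the run removes $v$, and let $W' = W \setminus \{v\}$. After the removal, the rest of the district of $v$ in $G_i[W]$ is a union of districts of $G_i[W']$, which we call the \emph{pieces at level $i$}. Set aside one piece of maximum size, and call the others \emph{minor}. A vertex of $W'$ is \emph{newly childless at level $i$} if it has a child in $G_i[W]$ but none in $G_i[W']$. At level $\ell+1$ there are no pieces and no newly childless vertices. For $i = \ell, \ell-1, \dots, 0$, we do the following.
\begin{enumerate}[(S1)]
\itemsep1pt
\item For each vertex $u$ that is newly childless at level $i+1$, list the directed edges of $E_i$ from $u$ to $W'$.
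\item For each minor piece $S$ at level $i+1$ and each $u \in S$, list the bidirected edges of $E_i$ between $u$ and $W' \setminus S$.
\item Insert the listed edges into the stored graphs $K_0, \dots, K_i$, unless they are already present. Then delete $v$ and its edges from $K_i$.
\item Find the newly childless vertices and the pieces at level $i$, and list the vertices of the minor pieces.
\end{enumerate}

Every edge listed in (S1) or (S2) belongs to $F_i(W')$. Conversely, an edge of $F_i(W') \setminus F_i(W)$ is either directed, with a tail that is newly childless at level $i+1$, or bidirected, with its ends in two different pieces at level $i+1$. One of these two pieces is minor, so in either case the edge is listed. By Observation~\ref{obs:F}, the stored graph $K_i$ equals $K_i(W')$ after (S3).

Just before $v$ is deleted in (S3), the stored graph contains $K_i(W)$ and is contained in $G_i[W]$. By Lemma~\ref{lm:cert}, the newly childless vertices in (S4) are therefore the former parents of $v$ in the stored graph whose counters have reached zero. Likewise, the pieces are the HDT components of the former bidirected neighbors of $v$. Thus (S4) takes polylogarithmic time per deleted edge and per vertex of a minor piece.

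At level $0$ we also update the heap of removable vertices. We insert the newly childless vertices outside $C$. If $v$ was in the district containing $C$, we also list and insert the vertices of all pieces that do not contain $C$. A vertex is listed for this reason at most once.

To count the work, we use the smaller-half argument of Even and Shiloach \cite{ES81}. A minor piece has at most half as many vertices as the district from which it came. So, at each level, a vertex lies in a minor piece at most $\log n$ times, and it is newly childless at most once. Call the listing of the edges at one vertex $u$ in (S1) or (S2) a \emph{scan}. A run then performs $\Ot(n)$ scans, and lists no edge more than $2 \log n + 1$ times at any level. Together with Lemma~\ref{lm:size}, this gives the following.

\begin{lemma}\label{lm:scans}
A run performs $\Ot(n)$ scans, which list $\Ot(n)$ edges in expectation. Apart from the scans, it takes $\Ot(n)$ expected time.
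\end{lemma}

\paragraph{Performing the scans.}
A scan asks for the children, or the bidirected neighbors, that a vertex $u$ has in a set $Z$ at some level $i$. Done directly, it would take $\Theta(n)$ time. Let $b$ be an integer with $\sqrt{n} \le b \le n$, and partition $V$ into $\lceil n/b \rceil$ \emph{blocks} of at most $b$ vertices. The \emph{table} of a set $Z' \subseteq V$ records, for every level $i$, vertex $u$ and block $B$, how many children and how many bidirected neighbors $u$ has in $Z' \cap B$ in the graph $G_i$.

\begin{lemma}\label{lm:table}
\begin{enumerate}[(i)]
\itemsep1pt
\item Suppose we have the table of a set $Z' \supseteq Z$ and a list of the vertices of $Z' \setminus Z$, of which there are at most $2b$. Then a scan into $Z$ that finds $f$ edges takes $O(b(1+f))$ time.
\item The tables of any $n$ sets can be computed in $\Ot(n^3 b^{\omega-3})$ total time.
\end{enumerate}
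\end{lemma}

\begin{proof}
(i) Copy the $O(n/b) = O(b)$ relevant counts for $u$ from the table. Correct them by testing the adjacency of $u$ to each vertex of $Z' \setminus Z$. Then examine every vertex in each block whose corrected count is positive. Each such block takes $O(b)$ time and yields at least one edge.

(ii) Fix a level, a kind of edge, and a block $B$. The required counts are the entries of the product of two matrices: the columns of the adjacency matrix indexed by $B$, and the rows indexed by $B$ of the matrix whose columns are the indicator vectors of the sets. These have dimensions at most $n \times b$ and $b \times n$. The product splits into $O((n/b)^2)$ products of $b \times b$ matrices. There are $O(n/b)$ blocks and $O(\log n)$ levels.
\end{proof}

Each run \emph{requests} the table of its current set $W$ at the start, and again after every $b$ removals. By Lemma~\ref{lm:table}(i), the most recent of these tables serves for all scans in (S1), and for the scans in (S2) with $|S| \le b$. For a minor piece with $|S| > b$, the run requests the table of $W' \setminus S$, and uses it for all the scans from $S$. The sizes of the minor pieces at one level add up to at most $n \log n$ over the whole run. So a run makes $\Ot(n/b)$ requests in the worst case.

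We execute the $c \le n$ runs in rounds. In a round, each unfinished run proceeds until it makes its next request, and then all requests are answered together. There are $\Ot(n/b)$ rounds. By Lemma~\ref{lm:table}(ii), the requests cost $\Ot(n^4 b^{\omega-4})$ time in all. By Lemmas~\ref{lm:scans} and~\ref{lm:table}(i), the remaining work takes $\Ot(nb)$ expected time per run, or $\Ot(n^2 b)$ in all. Choosing $b = \lceil n^{2/(5-\omega)} \rceil$ balances the two terms. The samples affect only the running time, and never the output.

\begin{theorem}\label{thm:dense}
Given a latent projection on $n$ vertices, one can compute the output of $\Peel(C)$ for every target $C$, and thus solve the identification problem, in expected time $\Ot(n^{2+2/(5-\omega)})$. For $\omega = 2.372$, this is $O(n^{2.77})$.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

We now show that the factor $c$ in Theorem~\ref{thm:sparse} is unlikely to be avoidable. The reason is that different targets can evaluate the same circuit on different inputs.

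Let $\Phi$ be a monotone circuit with one output, whose OR gates have arbitrary fan-in and whose AND gates have fan-in two. We regard the input variables as gates, and call the gates that feed a gate its \emph{arguments}. Let $a_1, \dots, a_q$ be assignments to the variables, with $q \ge 1$.

We construct a mixed graph $G$. Its vertices are $x$, $y$, $h$ and $o$, a vertex $t_j$ for each assignment $a_j$, a vertex for each gate, and an extra vertex $g'$ for each AND gate $g$. Its edges are as follows.
\begin{enumerate}[(E1)]
\itemsep1pt
\item The edges $h \to x$, $h \bi o$ and $o \bi x$, and a directed edge from $o$ to the output gate.
\item For each $j$, the edges $x \to t_j$, $t_j \to y$ and $h \bi t_j$.
\item For each variable $z$, the edge $h \bi z$, and an edge $z \to t_j$ for every $j$ such that $a_j$ makes $z$ true.
\item For each OR gate $g$, the edge $h \bi g$, and a directed edge from $g$ to each of its arguments.
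\item For each AND gate $g$ with arguments $g_1$ and $g_2$, the edges $g \to g_1$, $g' \to g_2$, $g \bi g'$ and $h \bi g'$.
\end{enumerate}
The directed part of $G$ is acyclic. We put $X = \{x\}$ and $Y = \{y\}$.

\begin{lemma}\label{lm:circuit}
The effect of $x$ on $y$ is identifiable if and only if $\Phi(a_j) = 0$ for every $j$.
\end{lemma}

\begin{proof}
The only child of $h$ is $x$, so $h \notin D$. It follows that each $\{t_j\}$ is a target. So is $\{y\}$, and it has no hedge, since $y$ meets no bidirected edge.

Let $W$ be a hedge for a target $C$. We claim that $x \in W$. Every vertex of $W$ is an ancestor of $C$ in $G[W]$, so $x \notin W$ would imply $W \subseteq D$. As $W$ is connected and $C$ is a district of $G[D]$, we would then have $W = C$, which is impossible. Thus $x \in W$, and $x$ is an ancestor of $C$. The only proper descendants of $x$ are $y$ and the vertices $t_j$. Hence $C = \{t_j\}$ for some $j$. By Theorem~\ref{thm:peel}, it now suffices to show that $\{t_j\}$ has a hedge if and only if $\Phi(a_j) = 1$.

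($\Leftarrow$) Let $W$ consist of $t_j$, $x$, $h$ and $o$, the gates that are true under $a_j$, and the vertices $g'$ for the true AND gates $g$. Each vertex of $W$ is joined to $h$ by a path of at most two bidirected edges within $W$. We check that each vertex other than $t_j$ has a child in $W$. The vertex $h$ has the child $x$. The vertex $x$ and the true variables have the child $t_j$. The vertex $o$ has the output gate, which is true. A true OR gate has a true argument, and both arguments of a true AND gate are true. So $W$ is a hedge.

($\Rightarrow$) Let $W$ be a hedge for $\{t_j\}$. We show, by induction from the variables upward, that every gate in $W$ is true under $a_j$. No $t_k$ with $k \neq j$ lies in $W$, since it is not an ancestor of $t_j$. Thus a variable in $W$ must have $t_j$ as a child, and so is true. An OR gate in $W$ has an argument in $W$, and so is true. Let $g \in W$ be an AND gate. Its only child $g_1$ is in $W$. Its only bidirected neighbor $g'$ is also in $W$, because $W$ is connected. So the only child $g_2$ of $g'$ is in $W$, and $g$ is true.

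We saw above that $x \in W$. Hence its only bidirected neighbor $o$ is in $W$, and so is the only child of $o$, the output gate. Therefore $\Phi(a_j) = 1$.
\end{proof}

We also use the following result of Williams \cite{Williams13}. Suppose there is a superpolynomial function $\varphi$ such that, for every constant $k$, satisfiability of circuits with $\nu$ inputs and $\nu^k$ gates can be decided in deterministic time $2^\nu \cdot \mathrm{poly}(\nu^k)/\varphi(\nu)$. Then $\mathrm{NEXP} \not\subseteq \mathrm{P/poly}$.

\begin{theorem}\label{thm:lower}
The following hold for the identification problem, even when $|X| = |Y| = 1$.
\begin{enumerate}[(i)]
\itemsep1pt
\item If it can be solved in $O(M^{2-\varepsilon})$ time, where $0 < \varepsilon \le 1$, then satisfiability of Boolean circuits with $\nu$ inputs and $s$ gates of fan-in at most two can be decided in time $2^{(1-\varepsilon/2)\nu}(s+\nu)^{O(1)}$.
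\item If it can be solved deterministically in $O(M^2/f(\log M))$ time for some nondecreasing superpolynomial function $f$, then $\mathrm{NEXP} \not\subseteq \mathrm{P/poly}$.
\item If it can be solved in $O(n^\alpha)$ time on latent projections with $n$ vertices, where $\alpha \ge 2$, then a triangle in an $n$-vertex graph can be detected in $O(n^\alpha)$ time.
\item It is P-complete under logarithmic-space reductions.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) and (ii). Given a circuit, divide its inputs into a first group of size $\lfloor \nu/2 \rfloor$ and a second group of size $\lceil \nu/2 \rceil$. By De Morgan's laws, we can rewrite it as a monotone circuit of size $O(s+\nu)$ over the literals. Make one copy of this circuit for each assignment to the second group, with the literals of that group replaced by constants. Let $\Phi$ be the OR of all the copies. The variables of $\Phi$, which the copies share, are the literals of the first group and two variables that stand for the constants. Each of the $q = 2^{\lfloor \nu/2 \rfloor}$ assignments to the first group determines an assignment $a_j$ to these variables.

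The given circuit is satisfiable if and only if $\Phi(a_j) = 1$ for some $j$. The graph $G$ of Lemma~\ref{lm:circuit} is the projection of a diagram of size $M$, where $q \le M = O(2^{\nu/2}(s+\nu))$, and this diagram can be built in time $2^{\nu/2}(s+\nu)^{O(1)}$. Part (i) follows. Under the hypothesis of (ii), we solve the instance in time $O(2^\nu (s+\nu)^2/f(\lfloor \nu/2 \rfloor))$, and Williams's result applies.

(iii) Given an undirected graph, take a variable $z_v$ for each vertex $v$, and let
\[
\Phi = \bigvee_{u} \Bigl( z_u \wedge \bigvee_{v \text{ adjacent to } u} z_v \Bigr),
\]
where $u$ ranges over the non-isolated vertices. For each vertex $w$, let $a_w$ make true exactly the variables of the neighbors of $w$. Then $\Phi(a_w) = 1$ if and only if $w$ lies in a triangle. The graph $G$ has $O(n)$ vertices and can be built in $O(n^2)$ time.

(iv) With $q = 1$, Lemma~\ref{lm:circuit} is a logarithmic-space reduction from the monotone circuit value problem, which is P-complete \cite{Goldschlager77}, to the complement of the identification problem. The class P is closed under complement.
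\end{proof}

The conclusion of (i) contradicts the Strong Exponential Time Hypothesis, but it asks for much more than a failure of that hypothesis, since the circuits are arbitrary. By (iii) and \cite{VW18}, any truly subcubic algorithm for identification yields one for Boolean matrix multiplication. This explains the use of matrix products in Section~\ref{sec:dense}.

\section{Discussion}\label{sec:disc}

In terms of the size of the diagram, Theorems~\ref{thm:sparse} and~\ref{thm:lower} determine the worst-case complexity of identification up to polylogarithmic factors, subject to the assumptions stated. In particular, the linear-time algorithms for adjustment are unlikely to have a complete counterpart. In terms of the number of vertices, a gap remains between the cost of triangle detection and the bound of Theorem~\ref{thm:dense}. We do not know whether $\Ot(n^\omega)$ time is achievable, or whether a deterministic algorithm can be truly subcubic.

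The same bounds hold for a related question about linear models. Drton et al.\ \cite{DFS11} showed that the linear structural equation model of an acyclic mixed graph is globally identifiable if and only if, in our terms, no single vertex has a hedge. Both of our algorithms decide this, when given the $n$ singletons in place of the targets. The lower bounds carry over as well, because in the graph of Section~\ref{sec:lower} only the vertices $t_j$ have a bidirected neighbor among their ancestors. It would be interesting to find structural conditions, met by diagrams that arise in practice, under which the work for different targets can be shared to give near-linear total time.

\end{document}
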